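\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Blow-ups in a two-phase boundary obstacle problem]{A short proof of the blow-up theorem for a weighted two-phase boundary obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

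\begin{document}

\begin{abstract}
We give a short proof of a theorem of Danielli and Ognibene on a two-phase obstacle-type problem for the extended fractional Laplacian: at each point of the thin space, a nontrivial solution has an integer vanishing order and a unique, nonzero, polynomial blow-up. One energy comparison shows that the order is finite, and a geometric series gives the rest, together with a rate of convergence. No Pohozaev identity, frequency function or Monneau formula is needed. The rate places the strata of the nodal set in $C^{1,\sigma}$ manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior near $\{y=0\}$ of the solution of
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
-\dive(y^a\nabla u)&=0, &&\text{in }B_1^+,\\
u&=g, &&\text{on }S_1^+,\\
-\lim_{y\to0^+}y^a\partial_y u&=f(u):=\lambda_-(u^-)^{p-1}-\lambda_+(u^+)^{p-1}, &&\text{on }B_1',
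\end{aligned}\right.
\end{equation}
where $a\in(-1,1)$, $p\geq2$, $\lambda_\pm\geq0$ and $t^\pm:=\max\{\pm t,0\}$. Points are written $z=(x,y)\in\R^N\times\R$, with $N\geq1$, and $\R^N$ is identified with the \emph{thin space} $\{y=0\}$. For $x_0\in\R^N$, we write $B_r^+(x_0)$ and $S_r^+(x_0)$ for the parts in $\{y>0\}$ of the ball and the sphere of center $x_0$ and radius $r$, and $B_r'(x_0)$ for the ball in $\R^N$. The center is omitted when $x_0=0$. Through the extension of \cite{CS}, problem \eqref{eq:problem} is a local form of the equation $(-\Delta)^su=f(u)$, with $2s=1-a$.

Danielli and Ognibene \cite{DO} proved that $u$ is asymptotic to a homogeneous polynomial at every point of $B_1'$, and derived from this the structure of the nodal set. The case $a=0$ had been studied in \cite{DJ}. Both papers combine monotonicity formulas of Almgren and Monneau type, following the scheme of \cite{GP} (see also \cite{GRO,STT}). Earlier, Fall and Felli \cite{FF} had obtained closely related asymptotics for $N>2s$ and a class of $C^1$ nonlinearities, by means of the frequency function, a blow-up analysis and separation of variables. A recent application of that method is \cite{DFV}. Strong unique continuation for fractional equations can also be reached through Carleman estimates, as in \cite{Ruland} and, for potentials in $L^{N/2s}_{\mathrm{loc}}$ with $N\geq3$, in \cite{Prasad}.

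We keep the functional setting of \cite{DO}. Let $L^{2,a}$ stand for $L^2$ with the weight $y^a$, and let $H^{1,a}(B_r^+)$ be the completion of $C^\infty(\overline{B_r^+})$ in the norm $(\int_{B_r^+}y^a(v^2+\abs{\nabla v}^2)\dz)^{1/2}$. We put $X:=H^{1,a}(B_1^+)$, and call $X_0$ the closure in $X$ of the smooth functions vanishing near $\overline{S_1^+}$. Given $g\in X\cap C(\overline{B_1^+})$, the \emph{solution} of \eqref{eq:problem} is the function $u\in X\cap L^p(B_1')$ with $u-g\in X_0$ and
\begin{equation}\label{eq:weak}
\int_{B_1^+}y^a\nabla u\cdot\nabla\phi\dz=\int_{B_1'}f(u)\phi\dx\quad\text{for all }\phi\in X_0.
\end{equation}
Its rescalings at $x_0\in B_1'$ are
\[
u_r(z)=u_r^{x_0}(z):=u(x_0+rz),\qquad 0<r\leq1-\abs{x_0}.
\]
For an integer $k\geq0$, the space $\PP_k^a$ consists of the polynomials $P$ on $\R^{N+1}$ that are homogeneous of degree $k$, even in $y$, and satisfy $\dive(\abs{y}^a\nabla P)=0$.

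Our aim is a simple proof of the following statement. It is \cite[Theorem 1.1]{DO}, including the nontriviality of the limit, with the rate \eqref{eq:rate} added.

\begin{theorem}\label{thm:main}
Let $u\not\equiv0$ be the solution of \eqref{eq:problem}. There is $\alpha\in(0,1)$ with the following property. For every $x_0\in B_1'$ there exist an integer $k\geq0$ and $p_k^{x_0}\in\PP_k^a$, with $p_k^{x_0}(\cdot,0)\not\equiv0$, such that
\[
r^{-k}u_r^{x_0}\to p_k^{x_0}\quad\text{in }H^{1,a}(B_1^+),\ C^{0,\alpha}(\overline{B_1^+})\text{ and }C^{1,\alpha}(\overline{B_1'})
\]
as $r\to0^+$. Moreover,
\begin{equation}\label{eq:rate}
\norm{r^{-k}u_r^{x_0}-p_k^{x_0}}_{H^{1,a}(B_1^+)}=O(r^\sigma)\quad\text{for every }0<\sigma<\sigma_a:=\min\{1,1-a\}.
\end{equation}
\end{theorem}

As the limit has a nonzero trace, we obtain at once the following.

\begin{corollary}[Strong unique continuation]
If the solution of \eqref{eq:problem} satisfies $u(x,0)=o(\abs{x-x_0}^n)$ as $x\to x_0$, for some $x_0\in B_1'$ and all $n\in\N$, then $u\equiv0$.
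\end{corollary}

The proof of Theorem \ref{thm:main} has two steps. First we compare the energy of $u$ with that of its $\kappa$-homogeneous extension and let $\kappa\to\infty$. This shows that the vanishing order $\gamma$ is finite. Next we observe that
\[
u_{r/2}=Tu_r+O\big(r^{1-a}\norm{u_r}_X\big),
\]
where $T$ is a fixed diagonal operator whose nonzero eigenvalues are $2^{-k}$, with eigenspaces $\PP_k^a$. Summing this recursion gives $u_r=P(r\,\cdot)+O(r^\mu)$ for a polynomial $P$ and some $\mu>\gamma$. By the definition of $\gamma$, the polynomial $P$ cannot be zero, and its lowest-order part is the blow-up.

Integrality of the order, nondegeneracy and uniqueness of the blow-up thus come from a single estimate. The route of \cite{DO} passes through a Pohozaev identity and the regularity theory that justifies it, a perturbed frequency function, growth estimates, the extraction and classification of subsequential limits, and a Monneau formula, applied once for nondegeneracy and once for uniqueness. These steps are not needed here. For the convergence in $H^{1,a}$ we use only elementary properties of that space. The linear De Giorgi--Nash--Moser estimate is quoted to pass to H\"older norms at the very end.

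The tools themselves are classical, and our contribution is to show that they suffice. The homogeneous competitor is that of Weiss \cite{Weiss} (see \cite{Tortone} for a weighted version), and Weiss energies of arbitrary degree appear in \cite{GP,GRO}. Sending the degree to infinity is the last step of Carleman's method; compare the variational argument of \cite{HS}. The expansion is in the spirit of \cite{Bers,CF,Han}, and we obtain it by the Lyapunov--Perron summation. The decomposition that defines $T$ is proved as for ordinary spherical harmonics \cite[Chapter 5]{ABR}; for the weight $y^a$ see \cite[Appendix B]{JP}.

We now turn to the nodal set $\mathcal Z(u):=\{x\in B_1'\colon u(x,0)=0\}$. It is the union, over $k\geq1$, of the sets $\mathcal Z_k(u)$ of points where the blow-up has degree $k$. As in \cite{DO}, its \emph{regular part} is $\mathcal R(u):=\mathcal Z_1(u)$. The remaining, \emph{singular}, points form the set $\mathcal S^*(u)$, where $p_k^{x_0}$ is independent of $y$, and the set $\mathcal S^y(u)$, where it is not. For $x_0\in\mathcal Z_k(u)$ let
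\[
d^{x_0}:=\dim\{\xi\in\R^N\colon\xi\cdot\nabla_xp_k^{x_0}(\cdot,0)\equiv0\}.
\]
The same expansion recovers \cite[Proposition 1.3 and Theorem 1.5]{DO}, with $C^{1,\sigma}$ manifolds in place of $C^1$ ones.

\begin{theorem}\label{thm:nodal}
Let $u\not\equiv0$ be the solution of \eqref{eq:problem} and let $0<\sigma<\sigma_a$.
\begin{enumerate}
\item[(i)] $\mathcal R(u)=\{x_0\in\mathcal Z(u)\colon\nabla_xu(x_0,0)\neq0\}$, and this set is empty or a $C^{1,\alpha}$ hypersurface.
\item[(ii)] For each $n$, the set $\{x_0\in\mathcal Z(u)\colon d^{x_0}=n\}$ is covered by countably many $n$-dimensional $C^{1,\sigma}$ manifolds.
\item[(iii)] One has $d^{x_0}\leq N-1$ on $\mathcal R(u)\cup\mathcal S^y(u)$ and $d^{x_0}\leq N-2$ on $\mathcal S^*(u)$.
\end{enumerate}
In particular $\dim_H\mathcal Z(u)\leq N-1$, with equality if $\mathcal R(u)\neq\emptyset$.
\end{theorem}

We add two comments on sharpness. First, \eqref{eq:rate} fails for $\sigma>\sigma_a$. This is seen at the origin for $u=(1-a+y^{1-a})(1+x_1)$, one of the solutions with $p=2$ and $\lambda_\pm=1$ listed in \cite{DO}. Second, Theorem 1.6 of \cite{DO} (we refer to the arXiv version throughout) asserts that $\dim_H\mathcal Z(u)=N-1$ whenever $\mathcal Z(u)\neq\emptyset$. The lower bound requires some further assumption, such as ours: if $\lambda_+=0$, then $u=\abs{x}^2-\frac{N}{1+a}y^2$ is a solution and $\mathcal Z(u)=\{0\}$.

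\subsection{Outline of the paper}
Section \ref{sec:basic} collects elementary facts about $X$ and $u$. In Section \ref{sec:mono} we show that the vanishing order is finite. Section \ref{sec:blowup} contains the expansion and the proof of Theorem \ref{thm:main}, and Section \ref{sec:fb} the proof of Theorem \ref{thm:nodal}.

\section{Basic properties of the solution}\label{sec:basic}

We equip $X$ with the scalar product $\langle v,w\rangle:=D(v,w)+H(v,w)$ and the corresponding norm $\norm{\cdot}$, where
\[
D(v,w):=\int_{B_1^+}y^a\nabla v\cdot\nabla w\dz,\qquad H(v,w):=\int_{S_1^+}y^avw\ds.
\]
The divergence theorem for the field $y^av^2z$ gives
\[
H(v,v)=(N+a+1)\int_{B_1^+}y^av^2\dz+2\int_{B_1^+}y^av\,\nabla v\cdot z\dz.
\]
Since $N+a>0$, it follows that the trace on $S_1^+$ is well defined and that $\norm{\cdot}$ is equivalent to the original norm. As usual, a radial cut-off shows that $X_0=\{v\in X\colon H(v,v)=0\}$. We also recall the trace inequality (see e.g. \cite{Nekvinda})
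\begin{equation}\label{eq:trace}
\norm{v}_{L^2(B_1')}\leq C\norm{v},
\end{equation}
which follows by integrating $\nabla v$ along the segments $t\mapsto((1-t)x,t)$, $0<t<1/2$, because $t^{-a}$ is integrable. Finally, a change of variables gives
\begin{equation}\label{eq:dilation}
\norm{v(x_0+r\,\cdot)}\leq Cr^{-N-1}\norm{v}\quad\text{for }v\in X,\ x_0\in B_1',\ 0<r\leq1-\abs{x_0}.
\end{equation}

Let $F(t):=\frac2p\big(\lambda_-(t^-)^p+\lambda_+(t^+)^p\big)$. This function is nonnegative and convex, and $F'=-2f$. For a fixed center $x_0\in B_1'$, we define the energy
\[
E(v,r):=\int_{B_r^+(x_0)}y^a\abs{\nabla v}^2\dz+\int_{B_r'(x_0)}F(v)\dx.
\]

\begin{lemma}\label{lemma:basic}
The solution $u$ and its trace on $B_1'$ are bounded by $K:=\max\abs{g}$. Moreover, if $0<r\leq1-\abs{x_0}$ and $w\in H^{1,a}(B_r^+(x_0))$ equals $u$ on $S_r^+(x_0)$, then $E(u,r)\leq E(w,r)$.
\end{lemma}

\begin{proof}
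The function $\phi=(u-K)^+$ lies in $X_0$ and $f(u)\phi\leq0$. Hence \eqref{eq:weak} gives $\norm{\phi}^2=D(u,\phi)\leq0$, that is, $u\leq K$. The bound $u\geq-K$ is symmetric. Now let $\phi\in X_0$ be the extension of $w-u$ by zero. By convexity and \eqref{eq:weak},
\[
E(w,r)-E(u,r)\geq2D(u,\phi)-2\int_{B_1'}f(u)\phi\dx=0.\qedhere
\]
\end{proof}

Since $p\geq2$, the function $f$ is Lipschitz on $[-K,K]$. We call $L$ its Lipschitz constant there, so that $\abs{f(u)}\leq L\abs{u}$. Rescaling \eqref{eq:weak} gives
\begin{equation}\label{eq:rescaled}
D(u_r,\phi)=r^{1-a}\int_{B_1'}f(u_r)\phi\dx\quad\text{for all }\phi\in X_0.
\end{equation}

The only regularity result we use is the following linear estimate.

\begin{lemma}[{\cite[Proposition 2.4 (i), (iii) of the arXiv version]{JLX}}]\label{lemma:holder}
Let $V$ be measurable on $B_3'$ with $\abs{V}\leq L$. Suppose that $v\in H^{1,a}(B_3^+)$ weakly solves $\dive(y^a\nabla v)=0$ in $B_3^+$ and $-\lim_{y\to0^+}y^a\partial_yv=Vv$ on $B_3'$. Then
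\[
\norm{v}_{C^{0,\alpha_0}(\overline{B_1^+})}\leq C\norm{v}_{L^{2,a}(B_3^+)},
\]
where $\alpha_0\in(0,1)$ and $C$ depend only on $N$, $a$ and $L$.
\end{lemma}

The statement in \cite{JLX} is for cylinders and $N\geq2$. We apply it in $B_2'\times(0,2)\subset B_3^+$, after adding a dummy variable if $N=1$.

\section{A monotonicity formula}\label{sec:mono}

In this section we show that a nontrivial solution cannot vanish to infinite order. Fix $x_0\in B_1'$ and $\kappa\geq1$. For $0<r<1-\abs{x_0}$ let $E(r):=E(u,r)$ and
\[
m:=N+a-1+2\kappa,\qquad h(r):=r^{-2\kappa}H(u_r,u_r),\qquad W_\kappa(r):=r^{-m}E(r)-\kappa h(r).
\]

\begin{proposition}\label{prop:weiss}
For every $\kappa\geq1$, the function $W_\kappa$ is nondecreasing.
\end{proposition}

\begin{proof}
We take $x_0$ as the origin, and write $u_\nu$ and $\nabla_\tau u$ for the radial and spherical parts of $\nabla u$. In polar coordinates one sees that $E$ and $h$ are locally absolutely continuous and that, for a.e. $r$,
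\begin{align*}
E'(r)&=\int_{S_r^+}y^a\big(\abs{\nabla_\tau u}^2+u_\nu^2\big)\ds+\int_{\partial B_r'}F(u)\,\mathrm{d}\mathcal H^{N-1},\\
h'(r)&=2r^{-m-1}\int_{S_r^+}y^au\Big(u_\nu-\frac{\kappa u}{r}\Big)\ds.
\end{align*}
Let $w(z):=(\abs{z}/r)^\kappa\,u(rz/\abs{z})$. For a.e. $r$, this function belongs to $H^{1,a}(B_r^+)$, equals $u$ on $S_r^+$, and its trace on $B_r'$ is given by the same formula. Indeed, by Fubini's theorem, a suitable sequence of smooth approximations of $u$ converges, for a.e. $r$, in $L^2(\partial B_r')$ and with its gradients in $L^{2,a}(S_r^+)$. The homogeneous extensions of these approximations are Lipschitz and converge to $w$.

Integrating along rays, we find
\[
E(w,r)=\frac rm\int_{S_r^+}y^a\Big(\abs{\nabla_\tau u}^2+\frac{\kappa^2u^2}{r^2}\Big)\ds+\frac{r}{N+p\kappa}\int_{\partial B_r'}F(u)\,\mathrm{d}\mathcal H^{N-1}.
\]
Since $0<m\leq N+p\kappa$ and $F\geq0$, Lemma \ref{lemma:basic} yields
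\[
\frac mrE(r)\leq\frac mrE(w,r)\leq E'(r)+\int_{S_r^+}y^a\Big(\frac{\kappa^2u^2}{r^2}-u_\nu^2\Big)\ds.
\]
Therefore
\[
r^mW_\kappa'(r)\geq\int_{S_r^+}y^a\Big[u_\nu^2-\frac{\kappa^2u^2}{r^2}-\frac{2\kappa u}{r}\Big(u_\nu-\frac{\kappa u}{r}\Big)\Big]\ds=\int_{S_r^+}y^a\Big(u_\nu-\frac{\kappa u}{r}\Big)^2\ds\geq0.\qedhere
\]
\end{proof}

We define the \emph{vanishing order} of $u$ at $x_0$ as
\[
\gamma(x_0):=\sup\{\beta\in\R\colon\norm{u_r^{x_0}}=O(r^\beta)\text{ as }r\to0^+\}.
\]
By \eqref{eq:dilation}, we have $\gamma(x_0)\geq-N-1$.

\begin{corollary}\label{cor:finite}
If $u\not\equiv0$, then $\gamma(x_0)<\infty$ for every $x_0\in B_1'$.
\end{corollary}

\begin{proof}
Suppose that $\gamma(x_0)=\infty$, and let $R:=1-\abs{x_0}$. For every $\kappa\geq1$ and $0<\rho<r<R$ we have $W_\kappa(r)\geq W_\kappa(\rho)\geq-\kappa h(\rho)$, and $h(\rho)\to0$ as $\rho\to0^+$. Thus $W_\kappa(r)\geq0$, which reads
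\[
\kappa\,H(u_r,u_r)\leq r^{1-a-N}E(r).
\]
Letting $\kappa\to\infty$, we see that $u=0$ on $S_r^+(x_0)$ for all $r<R$. So $u=0$ in $B_R^+(x_0)$, and $\gamma=\infty$ on $B_R'(x_0)$. We now move the center towards the origin, in steps of length at most $R/2$, and repeat the argument. After finitely many steps we get $\gamma(0)=\infty$, and hence $u=0$ in $B_1^+$.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

In this section we prove Theorem \ref{thm:main}. We begin with the decomposition of $X$ on which the argument rests.

\begin{lemma}\label{lemma:decomposition}
The Hilbert space $X$ is the orthogonal sum
\[
X=X_0\oplus\PP_0^a\oplus\PP_1^a\oplus\PP_2^a\oplus\cdots.
\]
Moreover, no nonzero element of $\PP_k^a$ vanishes identically on $\{y=0\}$.
\end{lemma}

\begin{proof}
All polynomials in this proof are even in $y$. The operator $\mathcal L:=\Delta+\frac ay\partial_y$ acts on them and lowers the degree by two, and $\PP_k^a$ is its kernel in degree $k$. Since $y^a\partial_yP=O(y^{1+a})$, integration by parts gives
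\begin{equation}\label{eq:green}
D(P,\phi)=H(z\cdot\nabla P,\phi)\quad\text{whenever }\mathcal LP=0\text{ and }\phi\in X.
\end{equation}
In particular, $\langle P,\phi\rangle=(k+1)H(P,\phi)$ for $P\in\PP_k^a$. Hence $\PP_k^a$ is orthogonal to $X_0$ and, by symmetry, to $\PP_l^a$ for $l\neq k$.

Consider the linear map $q\mapsto\mathcal L((1-\abs{z}^2)q)$ from the polynomials of degree at most $n$ to themselves. If $q$ is in its kernel, then \eqref{eq:green} with $P=\phi=(1-\abs{z}^2)q$ gives $\norm{P}=0$. So the map is injective, and therefore onto. Given a polynomial $G$, we can thus choose $q$ with $\mathcal L(G-(1-\abs{z}^2)q)=0$. This shows that $G$ agrees on $S_1^+$ with a finite sum of elements of the spaces $\PP_k^a$. Consequently, if $v\in X$ is orthogonal to all these spaces, then $H(G,v)=0$ for all $G$. By the Stone--Weierstrass theorem on $\overline{S_1^+}$, we get $H(v,v)=0$, that is, $v\in X_0$.

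Finally, for $P=\sum_jy^{2j}q_j(x)$ the equation $\mathcal LP=0$ reads $(2j+2)(2j+1+a)q_{j+1}=-\Delta q_j$. Hence $q_0=0$ forces $P=0$.
\end{proof}

The next result is the core of the proof. It says that any decay of $u_r$ improves by almost $1-a$ orders once a polynomial is subtracted.

\begin{proposition}\label{prop:expansion}
Let $x_0\in B_1'$, $0<R\leq1-\abs{x_0}$ and $\beta\in\R$, and suppose that $\norm{u_r}\leq Mr^\beta$ for $0<r\leq R$. Let $\mu\leq\beta+1-a$ with $\mu\notin\Z$, and let $Y:=\bigoplus_{0\leq k<\mu}\PP_k^a$ (so $Y=\{0\}$ if $\mu<0$). Then there is $P\in Y$ such that $\norm{P}\leq CM$ and
\[
\norm{u_r-P(r\,\cdot)}\leq CMr^\mu\quad\text{for }0<r\leq R,
\]
where $C$ depends only on $N$, $a$, $L$, $R$ and $\mu$.
\end{proposition}

\begin{proof}
Let $T$ be the bounded operator on $X$ that vanishes on $X_0$ and is multiplication by $2^{-k}$ on $\PP_k^a$. By Lemma \ref{lemma:decomposition} and \eqref{eq:dilation}, it coincides on $X_0^\perp$ with the dilation $v\mapsto v(\cdot/2)$. So, if $w_r$ is the orthogonal projection of $u_r$ on $X_0$, then $u_{r/2}-Tu_r=w_r(\cdot/2)$. By \eqref{eq:rescaled} and \eqref{eq:trace},
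\[
\norm{w_r}^2=\langle u_r,w_r\rangle=D(u_r,w_r)\leq Lr^{1-a}\int_{B_1'}\abs{u_r}\abs{w_r}\dx\leq Cr^{1-a}\norm{u_r}\norm{w_r}.
\]
It follows that
\begin{equation}\label{eq:recursion}
\norm{u_{r/2}-Tu_r}\leq Cr^{1-a}\norm{u_r}\leq CMr^\mu.
\end{equation}
Put $r_j:=2^{-j}R$, $e_0:=u_R$ and $e_j:=u_{r_j}-Tu_{r_{j-1}}$ for $j\geq1$. Then, by \eqref{eq:recursion},
\[
u_{r_j}=\sum_{i=0}^jT^{j-i}e_i,\qquad\norm{e_i}\leq CM2^{-i\mu}.
\]

Let $\delta:=\dist(\mu,\Z)>0$. The operator $T$ preserves $Y$ and $Y^\perp$. On $Y^\perp$ its norm is at most $2^{-\mu-\delta}$, while on $Y$ it has an inverse of norm at most $2^{\mu-\delta}$. Split $e_i=e_i'+e_i''$ with $e_i'\in Y$ and $e_i''\in Y^\perp$. The series $Q:=\sum_{i\geq0}T^{-i}e_i'$ converges in $Y$, with $\norm{Q}\leq CM$, and
\[
u_{r_j}-T^jQ=\sum_{i\leq j}T^{j-i}e_i''-\sum_{i>j}T^{j-i}e_i'.
\]
In both sums the $i$-th term has norm at most $CM2^{-j\mu}2^{-\delta\abs{j-i}}$. Therefore
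\[
\norm{u_{r_j}-T^jQ}\leq CM2^{-j\mu}.
\]
With $P(z):=Q(z/R)$ we have $T^jQ=P(r_j\,\cdot)$, so the claim holds for $r=r_j$. For $r_{j+1}<r<r_j$, we dilate by the factor $r/r_j\in(1/2,1)$ and use \eqref{eq:dilation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Convergence in $H^{1,a}$.} By Corollary \ref{cor:finite}, $\gamma:=\gamma(x_0)$ is a real number. Take any $\sigma\in(0,\sigma_a)$ such that $\mu:=\gamma+\sigma\notin\Z$. Then $\beta:=\mu-(1-a)<\gamma$. By the definition of $\gamma$ and \eqref{eq:dilation}, Proposition \ref{prop:expansion} applies, and gives $P\in\bigoplus_{0\leq k<\mu}\PP_k^a$ with
\[
\norm{u_r-P(r\,\cdot)}=O(r^\mu).
\]
Since $\mu>\gamma$, we have $P\neq0$. Let $p_k^{x_0}\in\PP_k^a$ be its nonzero homogeneous part of lowest degree. By Lemma \ref{lemma:decomposition}, $p_k^{x_0}(\cdot,0)\not\equiv0$. As $k<\mu$, we conclude that
\[
v_r:=r^{-k}u_r\to p_k^{x_0}\quad\text{in }X.
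\]
In particular $\gamma=k$. So every $\sigma\in(0,\sigma_a)$ is allowed above, and $P=p_k^{x_0}$ because $\mu<k+1$. This proves \eqref{eq:rate}.

\smallskip
\noindent\textbf{Convergence in H\"older spaces.} Since $v_r(4z)=4^kv_{4r}(z)$, the functions $v_r$ are bounded in $H^{1,a}(B_4^+)$ for small $r$. Let $\xi\in\R^N$ with $0<\abs{\xi}<1$. Both $v_r$ and $(v_r(\cdot+\xi)-v_r)/\abs{\xi}$ are bounded in $L^{2,a}(B_3^+)$, uniformly in $r$ and $\xi$. They solve the problem in Lemma \ref{lemma:holder} with, respectively,
\[
V=r^{1-a}\,\frac{f(u_r)}{u_r}\qquad\text{and}\qquad V=r^{1-a}\,\frac{f(u_r(\cdot+\xi))-f(u_r)}{u_r(\cdot+\xi)-u_r},
\]
where $0/0:=0$. In both cases $\abs{V}\leq L$. Applying the lemma and letting $\xi\to0$ along the coordinate axes, we find that $v_r$ and $\nabla_xv_r$ are bounded in $C^{0,\alpha_0}(\overline{B_1^+})$. For any $\alpha\in(0,\alpha_0)$ they are therefore precompact in $C^{0,\alpha}(\overline{B_1^+})$. By the first part, their only limit points as $r\to0^+$ are $p_k^{x_0}$ and $\nabla_xp_k^{x_0}$.
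\end{proof}

\section{Structure of the free boundary}\label{sec:fb}

To prove Theorem \ref{thm:nodal}, we first note that the rate \eqref{eq:rate} is locally uniform on each $\mathcal Z_k(u)$. Throughout the section $u\not\equiv0$ and $0<\sigma<\sigma_a$.

\begin{lemma}\label{lemma:uniform}
Let $k\geq1$, $R\in(0,1)$ and $\Gamma:=\mathcal Z_k(u)\cap B_{1-R}'$. There is a constant $C$ such that
\[
\norm{p_k^{x_0}}\leq C\quad\text{and}\quad\norm{u_r^{x_0}-r^kp_k^{x_0}}\leq Cr^{k+\sigma}\quad\text{for all }x_0\in\Gamma,\ 0<r\leq R.
\]
\end{lemma}

\begin{proof}
Let $\mu_0:=-N-1$. Since $\sigma<1-a$, we can choose nonintegers $\mu_1<\dots<\mu_{l-1}<k<\mu_l=k+\sigma$ with $\mu_i-\mu_{i-1}\leq1-a$ for $1\leq i\leq l$. Starting from \eqref{eq:dilation}, we apply Proposition \ref{prop:expansion} successively with $(\beta,\mu)=(\mu_{i-1},\mu_i)$. The polynomial it provides is unique, because a polynomial $P$ of degree less than $\mu$ with $\norm{P(r\,\cdot)}=O(r^\mu)$ is zero. By Theorem \ref{thm:main}, it equals $0$ for $i<l$, which allows the next step, and it equals $p_k^{x_0}$ for $i=l$. None of the constants depends on $x_0$.
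\end{proof}

We conclude with Whitney's extension theorem, as in \cite{GP,DO}. We need only the following case of \cite[Chapter VI, Theorem 4]{Stein}. Let $\Gamma\subset\R^N$, and let $A_x\colon\R^N\to\R^J$, $x\in\Gamma$, be a bounded family of linear maps with
\begin{equation}\label{eq:whitney}
\abs{A_{x_0}(x_1-x_0)}\leq C\abs{x_1-x_0}^{1+\sigma},\qquad\abs{A_{x_0}-A_{x_1}}\leq C\abs{x_1-x_0}^\sigma
\end{equation}
for all $x_0,x_1\in\Gamma$. Then there is $\Phi\in C^{1,\sigma}(\R^N;\R^J)$ with $\Phi(x)=0$ and $\nabla\Phi(x)=A_x$ for $x\in\Gamma$. The set $\Gamma$ need not be closed, since $A$ and \eqref{eq:whitney} extend to its closure by continuity.

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
(i) By Theorem \ref{thm:main}, $u(\cdot,0)\in C^{1,\alpha}_{\mathrm{loc}}(B_1')$. At a point of $\mathcal Z_k(u)$, its Taylor expansion starts with the nonzero polynomial $p_k^{x_0}(\cdot,0)$. So $\nabla_xu(x_0,0)\neq0$ exactly when $k=1$, and the implicit function theorem applies.

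(ii) Let $k$, $R$ and $\Gamma$ be as in Lemma \ref{lemma:uniform}. For $x_0\in\Gamma$ put
\[
q_{x_0}(x):=p_k^{x_0}(x-x_0,0),\qquad A_{x_0}\xi:=\big(\partial_x^\eta p_k^{x_0}(\xi,0)\big)_{\abs{\eta}=k-1}.
\]
The maps $A_{x_0}$ are linear and uniformly bounded. The entries of $A_{x_0}\xi$ are the derivatives of order $k-1$ of $\xi\cdot\nabla_xp_k^{x_0}(\cdot,0)$, which is homogeneous of degree $k-1$. Hence $\dim\ker A_{x_0}=d^{x_0}$.

Let $x_0,x_1\in\Gamma$ with $0<r:=\abs{x_1-x_0}\leq R/2$. By Lemma \ref{lemma:uniform} and \eqref{eq:trace}, we can compare $u$ with $q_{x_1}$ on $B_r'(x_1)$, and with $q_{x_0}$ on $B_{2r}'(x_0)\supset B_r'(x_1)$. This gives
\[
\norm{(q_{x_0}-q_{x_1})(x_1+r\,\cdot)}_{L^2(B_1')}\leq Cr^{k+\sigma}.
\]
All norms on polynomials of degree at most $k$ are equivalent, so
\[
\abs{\partial^\eta(q_{x_0}-q_{x_1})(x_1)}\leq Cr^{k+\sigma-\abs{\eta}}.
\]
The cases $\abs{\eta}=k-1$ and $\abs{\eta}=k$ are the two inequalities in \eqref{eq:whitney}. For $r>R/2$ these hold because the maps $A_x$ are uniformly bounded.

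Let $\Phi$ be the Whitney extension. If $x_0\in\Gamma$ and $d^{x_0}=n$, then some $N-n$ components of $\Phi$ have independent gradients at $x_0$. Near $x_0$, their common zero set is an $n$-dimensional $C^{1,\sigma}$ manifold containing $\Gamma$. Countably many such neighborhoods cover $\{x_0\in\Gamma\colon d^{x_0}=n\}$. It remains to take the union over $k\geq1$ and $R=1/2,1/3,\dots$

(iii) For $k\geq1$ the polynomial $p_k^{x_0}(\cdot,0)$ is not constant, so $d^{x_0}\leq N-1$. If equality holds, then $p_k^{x_0}(x,0)=c\,(x\cdot e)^k$ with $c\neq0$ and $\abs{e}=1$. This is impossible on $\mathcal S^*(u)$, where $k\geq2$ and $p_k^{x_0}$ is harmonic in $x$.

The statement on the Hausdorff dimension follows from (i)--(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
{\sc Axler, S., Bourdon, P., and Ramey, W.}
\newblock {\em Harmonic function theory}, second~ed., vol.~137 of {\em Graduate Texts in Mathematics}.
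\newblock Springer, New York, 2001.

\bibitem{Bers}
{\sc Bers, L.}
\newblock Local behavior of solutions of general linear elliptic equations.
\newblock {\em Comm. Pure Appl. Math. 8\/} (1955), 473--496.

\bibitem{CF}
{\sc Caffarelli, L., and Friedman, A.}
\newblock Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations.
\newblock {\em J. Differential Equations 60\/} (1985), 420--433.

\bibitem{CS}
{\sc Caffarelli, L., and Silvestre, L.}
\newblock An extension problem related to the fractional {L}aplacian.
\newblock {\em Comm. Partial Differential Equations 32\/} (2007), 1245--1260.

\bibitem{DJ}
{\sc Danielli, D., and Jain, R.}
\newblock Regularity results for a penalized boundary obstacle problem.
\newblock {\em Math. Eng. 3}, 1 (2021), Paper No. 7.

\bibitem{DO}
{\sc Danielli, D., and Ognibene, R.}
\newblock On a weighted two-phase boundary obstacle problem.
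\newblock {\em Indiana Univ. Math. J. 72}, 4 (2023), 1627--1666.

\bibitem{DFV}
{\sc De~Luca, A., Felli, V., and Vita, S.}
\newblock Edge asymptotics for weighted {R}obin equations on cylinders with applications to spectral fractional {L}aplacians.
\newblock arXiv:2607.29547 (2026).

\bibitem{FF}
{\sc Fall, M.~M., and Felli, V.}
\newblock Unique continuation property and local asymptotics of solutions to fractional elliptic equations.
\newblock {\em Comm. Partial Differential Equations 39}, 2 (2014), 354--397.

\bibitem{GP}
{\sc Garofalo, N., and Petrosyan, A.}
\newblock Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem.
\newblock {\em Invent. Math. 177}, 2 (2009), 415--461.

\bibitem{GRO}
{\sc Garofalo, N., and Ros-Oton, X.}
\newblock Structure and regularity of the singular set in the obstacle problem for the fractional {L}aplacian.
\newblock {\em Rev. Mat. Iberoam. 35}, 5 (2019), 1309--1365.

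\bibitem{HS}
{\sc Halavati, A., and Spolaor, L.}
\newblock Carleman estimates for stationary {$Q$}-valued maps: a variational approach.
\newblock arXiv:2508.14388 (2025).

\bibitem{Han}
{\sc Han, Q.}
\newblock Singular sets of solutions to elliptic equations.
\newblock {\em Indiana Univ. Math. J. 43\/} (1994), 983--1002.

\bibitem{JP}
{\sc Jeon, S., and Petrosyan, A.}
\newblock Almost minimizers for certain fractional variational problems.
\newblock arXiv:1905.11961 (2019).

\bibitem{JLX}
{\sc Jin, T., Li, Y.~Y., and Xiong, J.}
\newblock On a fractional {N}irenberg problem, part {I}: blow up analysis and compactness of solutions.
\newblock {\em J. Eur. Math. Soc. 16\/} (2014), 1111--1171. arXiv:1111.1332.

\bibitem{Nekvinda}
{\sc Nekvinda, A.}
\newblock Characterization of traces of the weighted {S}obolev space {$W^{1,p}(\Omega,d^\epsilon_M)$} on {$M$}.
\newblock {\em Czechoslovak Math. J. 43(118)}, 4 (1993), 695--711.

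\bibitem{Prasad}
{\sc Prasad, H.}
\newblock Strong unique continuation for fractional {S}chr\"odinger operators.
\newblock arXiv:2608.30232 (2026).

\bibitem{Ruland}
{\sc R\"uland, A.}
\newblock Unique continuation for fractional {S}chr\"odinger equations with rough potentials.
\newblock {\em Comm. Partial Differential Equations 40}, 1 (2015), 77--114.

\bibitem{STT}
{\sc Sire, Y., Terracini, S., and Tortone, G.}
\newblock On the nodal set of solutions to degenerate or singular elliptic equations with an application to $s$-harmonic functions.
\newblock {\em J. Math. Pures Appl. 143\/} (2020), 376--441.

\bibitem{Stein}
{\sc Stein, E.~M.}
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, Princeton, NJ, 1970.

\bibitem{Tortone}
{\sc Tortone, G.}
\newblock Regularity of shape optimizers for some spectral fractional problems.
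\newblock arXiv:2104.12095 (2021).

\bibitem{Weiss}
{\sc Weiss, G.~S.}
\newblock Partial regularity for a minimum problem with free boundary.
\newblock {\em J. Geom. Anal. 9\/} (1999), 317--326.

\end{thebibliography}

\end{document}
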